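\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Small cancellation preserves linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
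\subjclass[2020]{20F06, 20H20, 20F65, 20E06}
\keywords{linear groups, small cancellation over free products, graph products}

\begin{document}

\begin{abstract}
We prove that the quotient of a free product of finitely generated linear
groups, all in the same characteristic, by finitely many relators satisfying
$C'(1/12)$ is linear. Under the condition $C'(1/20)$, linearity over the
integers is preserved as well. Both results follow from a virtual embedding
of the quotient into a graph product.
\end{abstract}

\maketitle

\section*{Introduction}

A group is \emph{linear over a ring $R$} if it is isomorphic to a subgroup of
$\GL_n(R)$ for some $n$. It is \emph{linear in characteristic $p$}, where
$p\geq0$, if $R$ can be taken to be a field of characteristic $p$. A finitely
generated group is linear in characteristic zero exactly when it is linear
over $\C$. A basic problem is to decide which constructions of combinatorial
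group theory keep us inside the class of linear groups.

Nisnevich proved that free products do \cite{Nis}; see also \cite{Weh,Sha}.
Berlai and de la Nuez extended this to finite graph products \cite{BN}, and
Danciger, Gu\'eritaud and Kassel showed that free products preserve linearity
over $\Z$ \cite{DGK}. Amalgamated products behave much worse. An amalgam of
two lattices in $\mathrm{Sp}(n,1)$ may fail to be linear, even when the edge
group is maximal cyclic \cite{CST,TT}. Positive results for graphs of groups
therefore need representations of the vertex groups that agree on the edge
groups and detect them. Criteria of this kind were given by Douba and
Tsouvalas \cite{DT} and by Wu and Ye \cite{WY}. Wu and Ye, and independently
Wise \cite{Wis26}, used such methods to complete the proof that all compact
$3$-manifold groups are linear.

These arguments use the action of an amalgam or HNN extension on a tree. The
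standard way to impose relations that do not come from a splitting is small
cancellation theory over free products \cite[Chapter~V]{LS}. One starts from
groups $G_1,\dots,G_k$ and a finite set $\cR$ of words with short overlaps,
and forms
\begin{equation}\label{eq:G}
 G=(G_1*\dots*G_k)/\ncl{\cR}.
\end{equation}
Under the condition $C'(1/6)$ the factors embed in $G$. Classical $C'(1/6)$
groups are linear over $\Z$ by the work of Wise \cite{Wis04}, Haglund and Wise
\cite{HW08}, and Agol \cite{Agol}. Martin and Steenbock proved that $G$ is
cubulated when the factors are \cite{MS}; see also \cite{JW}. Together with
Agol's theorem, this gives linearity when the factors are hyperbolic and
cubulated. Einstein and Ng proved that $G$ is residually finite when the
factors are \cite{EN}. Virtual specialness cannot give linearity in general,
since a factor may be $\SL_3(\Z)$, a quaternionic hyperbolic lattice, or the
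group of a graph manifold with no nonpositively curved metric.

We show that nothing beyond linearity needs to be assumed about the factors.

\begin{theorem}[Main theorem]\label{thm:main}
Let $G_1,\dots,G_k$ be finitely generated groups, let $\cR$ be a finite set of
relators, and let $G$ be the quotient \eqref{eq:G}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\cR$ satisfies $C'(1/12)$, then $G$ is linear in characteristic $p$
if and only if every $G_i$ is.
\item If $\cR$ satisfies $C'(1/20)$, then $G$ is linear over $\Z$ if and only
if every $G_i$ is.
\end{enumerate}
\end{theorem}

For example, by \cite{WY,Wis26}, every $C'(1/12)$ quotient of a free product
of compact $3$-manifold groups is linear over $\C$. The theorem also allows
classical small cancellation constructions to be carried out among linear
groups. The following is one instance.

\begin{corollary}\label{cor:sq}
Let $A,B,C$ be finitely generated groups that are linear in characteristic
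$p$, with $|A|\geq2$ and $|B|\geq3$. Then $A*B$ has a quotient that is linear
in characteristic $p$ and in which $A$, $B$ and $C$ all embed. The same holds
for linearity over $\Z$.
\end{corollary}

Theorem~\ref{thm:main} is deduced from a structural result that does not
mention matrices. It is a relative form of the virtual embedding of a small
cancellation group in a right-angled Coxeter group.

\begin{theorem}\label{thm:structure}
Let $g\geq1$, let $G_1,\dots,G_k$ be residually finite, and let $\cR$ be a
finite set of relators satisfying $C'\bigl(1/(8g+4)\bigr)$. Suppose that a
group $Q$ contains a finite-index subgroup $H_i$ of each $G_i$, and that every
element of $H_i$ is a product of $g$ commutators in $Q$. Then a finite-index
subgroup of $G$ embeds in a finite graph product of copies of $Q$ and $\Z/2$.
If $Q$ is linear over $\Z$, then so is $G$.
\end{theorem}

\begin{remark}
We do not reach the classical constant $1/6$. Our constants measure the room
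needed inside a relator for Lemma~\ref{lem:transverse}. The proof gives no
bound on the dimension of the representation.
\end{remark}

The main difficulty is to extend a given representation of a factor. The
factors may be superrigid, so the relators cannot be satisfied by deforming
their representations. Instead, we pass to a finite cover and place the given
representation at a single vertex. It then fails to satisfy the finitely many
relators through that vertex. Each failure is a product of commutators, and we
cancel it by placing the entries of these commutators on walls that cross
inside that relator and nowhere else. This is suggested by the handle that
absorbs the boundary values in the Heisenberg representations of
\cite{WY,Wis26}.

The resulting homomorphisms are far from injective. In
Section~\ref{sec:combination} we prove a combination theorem that assembles
finitely many of them into an embedding. It extends the embedding criterion of
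Haglund and Wise \cite{HW08}, with the homomorphisms playing the part of the
detectors in \cite{DT,WY}. In Section~\ref{sec:rotations} we replace the
factors by finite quotients, as in \cite{EN}, and show that whenever this
makes two neighbouring walls meet, the cause is a rotation about a single
vertex. Section~\ref{sec:application} contains the commutator construction and
the proofs of the results above.

\section{A combination theorem}\label{sec:combination}

\subsection*{Hyperplanes and markings}
Let $\Gamma$ act on a CAT(0) cube complex $C$, which need not be locally
finite. Two hyperplanes \emph{meet} if they are equal or cross. They
\emph{osculate} if they do not meet and no third hyperplane separates them.

\begin{definition}[Markings]\label{def:marking}
Let $Q$ be a group. A \emph{$Q$-marking} $(\cP,r,\Phi)$ consists of a
$\Gamma$-invariant set $\cP$ of hyperplanes, a homomorphism
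$r\colon\Gamma\to Q$ and a map $\Phi\colon\cP\to Q$ such that
\[
 \Phi(\gamma W)=r(\gamma)\Phi(W)\qquad(\gamma\in\Gamma,\ W\in\cP),
\]
and such that $\Phi(W)=\Phi(W')$ whenever $W,W'\in\cP$ cross.
\end{definition}

\begin{theorem}[Marking combination theorem]\label{thm:combination}
Let $(\cP_\chi,r_\chi,\Phi_\chi)$ be a finite family of $Q$-markings, and
assume the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are finitely many $\Gamma$-orbits of hyperplanes, and no
hyperplane crosses one of its translates.
\item Some vertex $x_0$ of $C$ has trivial stabilizer.
\item If $W$ and $W'$ osculate and some translate of $W'$ meets $W$, then for
some $\chi$ we have $W,W'\in\cP_\chi$ and $\Phi_\chi(W)\neq\Phi_\chi(W')$.
\end{enumerate}
Then $\Gamma$ embeds in a finite graph product of copies of $Q$ and $\Z/2$.
If $Q$ is linear over $\Z$, then so is $\Gamma$.
\end{theorem}

\begin{proof}
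\emph{Step 1: the target group.}
Call an orbit of hyperplanes a \emph{type}. Two types are \emph{adjacent} if
they contain crossing hyperplanes; by (i), adjacent types are distinct. For a
type $\tau$, put $I(\tau)=\{\chi:\tau\subseteq\cP_\chi\}$. A \emph{label} is a
pair $\ell=(\tau,q)$ with $q\in Q^{I(\tau)}$. Two labels $(\tau,q)$ and
$(\tau',q')$ are \emph{adjacent} if $\tau$ and $\tau'$ are adjacent and
$q_\chi=q'_\chi$ for all $\chi\in I(\tau)\cap I(\tau')$.

Let $\cL$ be the graph of labels, and let $W_\cL$ be the right-angled Coxeter
group with one generator $s_\ell$ for each label, in which adjacent labels
commute. The group $\Pi=\prod_\chi Q_\chi$, where $Q_\chi=Q$, acts on $\cL$ by
left multiplication. The labels $(\tau,1)$ represent the orbits of vertices,
and the stabilizer of $(\tau,1)$ is $\prod_{\chi\notin I(\tau)}Q_\chi$. Every
edge is a translate of an edge joining two labels $(\tau,1)$ and $(\tau',1)$.
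Hence $W_\cL\rtimes\Pi$ is generated by the groups $Q_\chi$ and the
involutions $s_\tau=s_{(\tau,1)}$, subject only to the relations
\[
 [Q_\chi,Q_{\chi'}]=1\ \ (\chi\neq\chi'),\qquad
 [s_\tau,Q_\chi]=1\ \ (\chi\notin I(\tau)),\qquad
 [s_\tau,s_{\tau'}]=1\ \ (\tau,\tau'\text{ adjacent}).
\]
So $W_\cL\rtimes\Pi$ is a finite graph product of the required form.

\smallskip\noindent
\emph{Step 2: the homomorphism.}
Give a hyperplane $W$ of type $\tau$ the label
\[
 \ell(W)=\bigl(\tau,(\Phi_\chi(W))_{\chi\in I(\tau)}\bigr).
\]
This assignment is equivariant with respect to $r=(r_\chi)\colon\Gamma\to\Pi$.
By Definition~\ref{def:marking} and (iii), it has two properties.
\begin{enumerate}[label=(\alph*)]
\item Crossing hyperplanes have adjacent labels.
\item Osculating hyperplanes have labels that are neither equal nor adjacent.
\end{enumerate}
For $\gamma\in\Gamma$, take an edge path from $x_0$ to $\gamma x_0$ that
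crosses the hyperplanes $W_1,\dots,W_m$ in this order, and put
\[
 c(\gamma)=s_{\ell(W_1)}\cdots s_{\ell(W_m)}.
\]
By (a) and simple connectivity, $c(\gamma)$ does not depend on the path. By
equivariance, $\gamma\mapsto(c(\gamma),r(\gamma))$ is a homomorphism
$\Gamma\to W_\cL\rtimes\Pi$.

\smallskip\noindent
\emph{Step 3: injectivity.}
Let $\gamma\neq1$ and take the path to be geodesic. Then $m>0$ by (ii).
Suppose that $c(\gamma)=1$. By the solution of the word problem in
right-angled Coxeter groups, there are $i<j$ such that $\ell(W_i)=\ell(W_j)$
and $\ell(W_h)$ is adjacent to $\ell(W_i)$ for all $i<h<j$. The hyperplanes
$W_i$ and $W_j$ are distinct, and by (a) they do not cross.

Let $h\in(i,j]$ be least such that $W_h$ does not cross $W_i$. A hyperplane
separating $W_i$ from $W_h$ would be crossed by the geodesic between them and
would not cross $W_i$, contrary to the choice of $h$. Thus $W_i$ and $W_h$
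osculate. Their labels are equal or adjacent, which contradicts (b).

\smallskip\noindent
\emph{Step 4: integral linearity.}
Suppose that $Q\leq\GL_n(\Z)$. Let $a_{\tau\tau'}$ be $2$ if $\tau=\tau'$, $0$
if the two types are adjacent, and $-2$ otherwise. For $\ell=(\tau,q)$ and
$\ell'=(\tau',q')$, put
\[
 A(\ell,\ell')=a_{\tau\tau'}
   -4\sum_{\chi\in I(\tau)\cap I(\tau')}\|q_\chi^{-1}q'_\chi-I_n\|^2,
\]
where $\|\cdot\|^2$ is the sum of the squares of the entries. The function $A$
is integer valued and $\Pi$-invariant. It equals $2$ on equal labels and $0$
on adjacent labels, and it is at most $-2$ on all other pairs.

Let $V$ be the group of functions $\cL\to\Z$ whose restriction to each type is
an integer polynomial of degree at most two in the entries of the matrices
$q_\chi^{-1}$. This is a free abelian group of finite rank on which $\Pi$
acts. It contains the constant function $\mathbf 1$ and every function
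$A(\cdot,\ell)$. The reflections
\[
 s_\ell f=f-f(\ell)\,A(\cdot,\ell)
\]
extend the action to $W_\cL\rtimes\Pi$.

We now use the argument of Tits and Vinberg \cite{Vin}. We claim that
$(w\mathbf 1)(\ell)>0$ whenever $w\in W_\cL$ and $s_\ell w$ is longer than
$w$. This is clear for $w=1$. Otherwise choose $\ell'$ such that $s_{\ell'}w$
is shorter than $w$, and write $w=dw'$, where
$d\in\langle s_\ell,s_{\ell'}\rangle$ and $w'$ is the shortest element of
$\langle s_\ell,s_{\ell'}\rangle w$. By induction, $f=w'\mathbf 1$ is positive
at $\ell$ and at $\ell'$.

If $\ell$ and $\ell'$ are adjacent, then $d=s_{\ell'}$ and $(df)(\ell)=f(\ell)$.
If not, then $d$ is an alternating word whose leftmost letter is $s_{\ell'}$.
Apply its letters to $f$ one at a time. Since
$A(\ell,\ell'),A(\ell',\ell)\leq-2$, after each step the value at the label
just used is negative, while the value at the other label is positive and
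larger in absolute value. Hence $(df)(\ell)>0$, which proves the claim.

It follows that $w\mathbf 1$ takes a negative value whenever $w\neq1$. Since
$\Pi$ fixes $\mathbf 1$, the kernel of the action on $V$ lies in $\Pi$. Adding
a faithful integral representation of the quotient $\Pi$ gives a faithful
integral representation of $W_\cL\rtimes\Pi$.
\end{proof}

\begin{remark}
For the empty family of markings, hypotheses (i) and (iii) exclude
self-crossing, self-osculation and inter-osculation, and the theorem is the
criterion of \cite{HW08}. Markings allow infinitely many osculating pairs at a
vertex with infinite stabilizer to be treated at once.
\end{remark}

\section{Finite fillings and rotations}\label{sec:rotations}

From now on we assume the hypotheses of Theorem~\ref{thm:structure}, and we
put $\mu=8g+4$.

\subsection{The polygonal complex}
We use the small cancellation condition of \cite[Chapter~V, \S9]{LS}. Write
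$|w|$ for syllable length in $F=G_1*\dots*G_k$. The relators are cyclically
reduced. A \emph{piece} is a common initial segment, in semi-reduced form, of
two distinct elements of the symmetrized closure of $\cR$. The condition
$C'(1/\mu)$ requires that every element $w$ of this closure has $|w|>\mu$, and
that its pieces have length less than $|w|/\mu$. It implies that each $G_i$
embeds in $G$.

Let $T$ be the Bass--Serre tree of the star-shaped splitting of $F$ with
trivial central vertex group and leaf groups $G_i$. A relator $w$ has an axis
in $T$ with translation length $2|w|$. The group $\ncl{\cR}$ acts freely on
$T$. Form the graph $\ncl{\cR}\backslash T$, and attach one \emph{polygon}
along the image of each axis of a conjugate of a relator. Finally, divide each
edge into $\mu/2$ edges, and call the resulting complex $X$; compare
\cite[\S2]{MS}.

The complex $X$ is simply connected, and $G$ acts on it cocompactly and freely
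on edges. The \emph{cone vertices} are those coming from the leaves. Their
stabilizers are the conjugates of the $G_i$, and all other vertices have
trivial stabilizer. A polygon $D$ coming from $w$ has perimeter $\mu n_D$,
where $n_D=|w|$. A path common to two polygons lifts to an overlap of two axes
in $T$, so
\begin{equation}\label{eq:piece}
 \text{a path lying in $D$ and in another polygon has length less than }n_D.
\end{equation}
In particular, $X$ is a $C'(1/6)$ complex.

A \emph{wall} is a class of edges under the equivalence relation generated by
being opposite in a polygon. It \emph{passes through} the polygons that
contain its edges. Its \emph{carrier} $N(W)$ is the union of its edges and of
these polygons. Distances and geodesics are taken in the $1$-skeleton. We use
the following standard properties of simply connected $C'(1/6)$ complexes
whose polygons have even perimeter. See \cite{Wis04} and \cite[\S2]{MS} for
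the first four, and \cite{AO} for the last. None of them needs local
finiteness.

\begin{enumerate}[label=(P\arabic*)]
\item Polygons are embedded. Two distinct polygons are disjoint or intersect
in a path, possibly of length zero.
\item A nontrivial closed path contains a backtrack or more than half of the
boundary of a polygon. Hence a closed path of length $l$ bounds a disc diagram
with at most $l$ polygons, and geodesic triangles are $\delta$-slim for an
integer $\delta$ depending only on the largest perimeter.
\item Joining the midpoints of opposite edges of a wall produces an embedded
tree, which separates the complex into two components.
\item Carriers are convex. Two distinct polygons of $N(W)$ intersect only if
they contain a common edge of $W$.
\item The number of walls separating two vertices is at least a fixed positive
multiple of their distance.
\end{enumerate}

The walls are the hyperplanes of a CAT(0) cube complex $C$ \cite{Sag}. Two
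distinct walls cross exactly when they pass through a common polygon. By (P5),
the vertices of $X$ may be regarded as distinct vertices of $C$. If $V$ does
not meet $W$, then $N(W)$ contains no edge of $V$ and so lies on one side of
$V$.

\subsection{Angles}
The \emph{link} of a vertex $v$ is the graph whose vertices are the edges at
$v$ and whose edges are the corners of polygons at $v$. We give it the path
metric, which may take the value $\infty$. Let $A$ be a vertex different from
$v$, or a wall, in which case we identify it with its carrier. Let $\Dir_v(A)$
be the set of initial edges of geodesics from $v$ to vertices of $A$ other
than $v$. The next lemma is a form of the angle estimate for fine hyperbolic
graphs \cite{Bow}.

\begin{lemma}\label{lem:angle}
There is an integer $\Theta\geq2$, depending only on the largest perimeter,
such that every set $\Dir_v(A)$ has diameter at most $\Theta$ in the link.
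\end{lemma}

\begin{proof}
Suppose first that $A=N(W)$ contains $v$. By convexity, $\Dir_v(A)$ consists
of the edges of $N(W)$ at $v$. By (P1) and (P4), any two polygons of $N(W)$
containing $v$ share an edge at $v$. So the diameter is at most $2$.

Now suppose that $v\notin A$. Let $\alpha$ and $\beta$ be geodesics from $v$
to vertices $x,y\in A$. A geodesic $\sigma$ from $x$ to $y$ lies in $A$, so it
avoids $v$. Let $a$ be the vertex of $\alpha$ at distance $\delta+1$ from $v$,
or $a=x$ if $\alpha$ is shorter than this. Define $b\in\beta$ in the same way.
Then $a$ is joined to $\beta\cup\sigma$, and $b$ to $\alpha\cup\sigma$, by
paths of length at most $\delta$ that avoid $v$. If both paths end on
$\sigma$, their endpoints are at distance at most $4\delta+2$ along $\sigma$.
In every case, the second vertices of $\alpha$ and $\beta$ are joined by a
path of length at most $10\delta+10$ that avoids $v$.

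So the initial edges of $\alpha$ and $\beta$ are equal, or they lie on an
embedded cycle of bounded length. In the latter case, take a disc diagram for
this cycle as in (P2). Its corners at the boundary vertex $v$ form a path of
bounded length in the link between the two edges.
\end{proof}

Put
\[
 d_v(A,B)=\operatorname{diam}\bigl(\Dir_v(A)\cup\Dir_v(B)\bigr).
\]
This quantity satisfies the triangle inequality, and it is at most $2\Theta$
if the two sets intersect. In particular, for a wall $V$,
\begin{equation}\label{eq:close}
 d_v(V,A)\leq2\Theta
 \quad\text{if $V$ has an edge on a geodesic from $v$ to $A$, or if $A$ is a
 wall meeting $V$.}
\end{equation}

\subsection{A finite filling}
Let $S_i\subset G_i$ be the finite set of syllables of relators that lie in
$G_i$, together with their inverses. Choose a finite-index normal subgroup
$N_i$ of $G_i$, contained in $H_i$, that contains no nontrivial product of at
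most $9\Theta$ elements of $S_i$. Put $\bar G_i=G_i/N_i$.

The small cancellation condition records only the factors to which the
syllables belong and the coincidences between syllables. So the image
$\bar\cR$ of $\cR$ in $\bar G_1*\dots*\bar G_k$ again satisfies $C'(1/\mu)$.
Let $\bar G$, $\bar X$ and $\bar C$ be the corresponding group, polygonal
complex and cube complex. The perimeters have not changed, so
Lemma~\ref{lem:angle} holds in $\bar X$ with the same $\Theta$.

Let $K$ be the kernel of $G\to\bar G$. Then $\bar X=K\backslash X$, and we
denote images in $\bar X$ by a bar. The projection is injective on each
polygon. It maps the polygons containing an edge $e$ bijectively onto those
containing $\bar e$. Consequently it maps each wall onto a wall, and crossing
walls to crossing walls.

Since $\bar G_i$ embeds in $\bar G$, the stabilizer $N_v$ in $K$ of a cone
vertex $v$ is a conjugate of some $N_i$. For all other vertices $N_v$ is
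trivial. The link of a cone vertex is a Cayley graph of $G_i$ with respect to
$S_i$, possibly disconnected and with multiple edges. The link of $\bar v$ is
its quotient by $N_v$, and
\begin{equation}\label{eq:deep}
 \text{each nontrivial element of $N_v$ moves every vertex of the link by
 more than $9\Theta$.}
\end{equation}

The complex $\bar X$ is locally finite and $\bar G$ acts on it properly and
cocompactly. Thus $\bar G$ is hyperbolic, and it acts properly and cocompactly
on $\bar C$ \cite{Wis04,HrW}. In particular, $\bar C$ is locally finite. By
Agol's theorem \cite{Agol}, $\bar G$ has a torsion-free subgroup of finite
index whose quotient of $\bar C$ is a compact special cube complex.

\subsection{Rotations}
The following two statements describe which pairs of walls are made to meet by
the projection. The first is similar to the Greendlinger lemma for rotating
families \cite{DGO}.

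\begin{lemma}\label{lem:turn}
Suppose that the walls $W$ and $W'$ of $X$ do not meet, but $\bar W$ and
$\bar W'$ do. Then there are a vertex $v$ and a nontrivial element $n\in N_v$
such that
\[
 d_v(W,nW')\leq2\Theta+1,\qquad d_v(W,W')\geq9\Theta.
\]
\end{lemma}

\begin{proof}
Choose an edge belonging to both $\bar W$ and $\bar W'$, or a polygon through
which both pass. It has a lift $c$ of the same kind for $W$, and a lift
$\kappa c$ for $W'$, where $\kappa\in K$. Since $W$ and $W'$ do not meet,
$\kappa\neq1$. The action on edges is free, so $\kappa$ moves some vertex $x$
of $c$. Let $\alpha$ be a geodesic from $x\in N(W)$ to $\kappa x\in N(W')$.

The path $\bar\alpha$ is closed, so (P2) applies to it. If it has a backtrack,
then $\alpha$ has consecutive edges $e,e'$ at a vertex $v$ such that $ne'=e$
for some nontrivial $n\in N_v$. Otherwise $\bar\alpha$ follows more than half
of a polygon. Lift this polygon so that it contains the corresponding first
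edge of $\alpha$. Being geodesic, $\alpha$ must leave the lift before the end
of this subpath. At the vertex $v$ where it does so, it has consecutive edges
$e,e'$ such that $e$ and $ne'$ form a corner, for some nontrivial $n\in N_v$.

In both cases $e\in\Dir_v(W)$, $e'\in\Dir_v(W')$, and $e$ and $ne'$ are at
distance at most one in the link. The inequalities follow from
Lemma~\ref{lem:angle} and \eqref{eq:deep}.
\end{proof}

\begin{proposition}[One rotation]\label{prop:rotation}
Let $W$ and $W'$ be osculating walls of $X$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The walls $\bar W$ and $\bar W'$ osculate.
\item There are a cone vertex $v$ and a nontrivial element $n\in N_v$ such
that $nW'$ meets $W$. Moreover, $\bar W$ and $\bar W'$ are dual to edges of
$\bar C$ at the vertex $\bar v$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following observation twice. If the image of a path in $X$ crosses
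a wall $\bar V$ an odd number of times, then the path crosses some wall over
$\bar V$ an odd number of times. This wall separates the endpoints of the
path, and it does not meet any wall whose image does not meet $\bar V$.

Suppose that $\bar W$ and $\bar W'$ do not meet. By the observation, a wall
separating them would give a wall separating $W$ from $W'$. So (a) holds.

Now suppose that $\bar W$ and $\bar W'$ meet, and take $v$ and $n$ from
Lemma~\ref{lem:turn}. We claim that
\begin{equation}\label{eq:adjacent}
 \text{every wall that separates $v$ from a vertex of $N(W)$ meets $W$.}
\end{equation}
Suppose that $V$ is a counterexample, so that it separates $v$ from all of
$N(W)$. By \eqref{eq:close} we have $d_v(V,W)\leq2\Theta$, and hence
$d_v(V,W')\geq7\Theta$. By \eqref{eq:close} again, $V$ does not meet $W'$ and
has no edge on a geodesic from $v$ to $N(W')$. Thus $N(W')$ is on the same
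side of $V$ as $v$, and $V$ separates $W$ from $W'$. This contradiction proves
\eqref{eq:adjacent}.

By the observation and \eqref{eq:adjacent}, no hyperplane of $\bar C$
separates $\bar v$ from $\bar W$. So $\bar W$ is dual to an edge of $\bar C$
at $\bar v$. By symmetry, the same is true of $\bar W'$.

Next we show that $d_u(W,v)\leq4\Theta$ for every vertex $u\neq v$. By (P5),
there is a wall $V$ separating $u$ from $v$, and $d_u(V,v)\leq2\Theta$ by
\eqref{eq:close}. If $d_u(W,v)>4\Theta$, then $d_u(V,W)>2\Theta$. As before,
$V$ then does not meet $W$, and $N(W)$ lies on the same side of $V$ as $u$.
This contradicts \eqref{eq:adjacent}.

The same bound holds for $W'$. Since $n$ fixes $v$, it also holds for $nW'$.
Therefore $d_u(W,nW')\leq8\Theta$ for all $u\neq v$, while
$d_v(W,nW')\leq2\Theta+1$. The images of $W$ and $nW'$ meet, so
Lemma~\ref{lem:turn} shows that $W$ and $nW'$ meet.
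\end{proof}

\section{The commutator construction and the small cancellation application}
\label{sec:application}

We now construct a marking that distinguishes the walls in
Proposition~\ref{prop:rotation}(b). A single marking will treat all nontrivial
elements of $N_v$.

\subsection{Transverse walls}
Fix a cone vertex $\bar v$ of $\bar X$. For each polygon $D$ containing
$\bar v$, choose an orientation and parametrize its boundary by $[0,\mu n_D]$,
starting and ending at $\bar v$. For $1\leq j\leq2g$, let $U_j(D)$ be the wall
containing the edge
\[
 [\,2jn_D,\ 2jn_D+1\,].
\]
Its other edge in $D$ starts at $(4g+2+2j)n_D$. We call these walls the
\emph{transverse walls} of $D$.

\begin{lemma}\label{lem:transverse}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The only polygon of $N(U_j(D))$ that contains $\bar v$ is $D$.
\item If $j\neq l$, then $D$ is the only polygon through which both $U_j(D)$
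and $U_l(D)$ pass.
\item If $D\neq D'$, then $U_j(D)$ and $U_l(D')$ do not meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_j(D)$ be the set of vertices of $D$ that lie in another polygon of
$N(U_j(D))$. By (P1), (P4) and \eqref{eq:piece},
\[
 E_j(D)\subset\bigl((2j-1)n_D,\,(2j+1)n_D\bigr)\ \cup\
 \bigl((4g+1+2j)n_D,\,(4g+3+2j)n_D\bigr).
\]
These sets are pairwise disjoint. Since $\mu=8g+4$, they are at distance
greater than $n_D$ from $\bar v$ along the boundary of $D$. This proves (a).

For (b), suppose that both walls pass through a polygon $P\neq D$. Take a
shortest path from $D$ to $P$, possibly of length zero. By convexity it lies
in both carriers. Its initial vertex therefore belongs to
$E_j(D)\cap E_l(D)$, which is empty.

For (c), suppose that both walls pass through a polygon $P$. By (a), $P$ is
neither $D$ nor $D'$. A geodesic from $\bar v$ to $P$ lies in both carriers.
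It remains in $D$ until it reaches $E_j(D)$, hence for at least $n_D$ edges.
Similarly, it remains in $D'$ for at least $n_{D'}$ edges. So $D\cap D'$
contains a path of length $\min(n_D,n_{D'})$, contrary to \eqref{eq:piece}.
\end{proof}

\subsection{Separation in finite covers}
We use the connected intersection theorem of Haglund and Wise \cite{HW12}, in
the following form; see also \cite{She}. Given finitely many based local
isometries from compact connected cube complexes to a compact special cube
complex, there is a based finite cover in which their based elevations are
embedded and have pairwise connected intersections. We write $\Lambda_U$ for
the stabilizer of a wall $U$ in a group $\Lambda$.

\begin{lemma}\label{lem:separation}
Let $U_1,\dots,U_m$ be walls of $\bar X$, and let $\bar v$ be a vertex. There
is a torsion-free subgroup $\Lambda$ of finite index in $\bar G$ such that the
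following hold for all $i,j$ and all $\lambda\in\Lambda$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $\Lambda_{U_i}$ preserves each side of $U_i$.
\item No polygon or edge contains two distinct vertices of $\Lambda\bar v$.
\item If $\lambda\bar v\in N(U_i)$, then $\lambda\in\Lambda_{U_i}$.
\item If $N(U_i)\cap\lambda N(U_j)\neq\emptyset$, then
$\lambda\in\Lambda_{U_i}\Lambda_{U_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a torsion-free subgroup $\Lambda^0$ of finite index such that
$\Lambda^0\backslash\bar C$ is special, with two-sided hyperplanes. By
residual finiteness we may assume that it satisfies (b). Properties (a) and
(b) pass to subgroups.

Let $B_i\subset\bar C$ be the convex hull of a neighbourhood of the hyperplane
$U_i$, large enough to contain $\bar v$ and all vertices of $N(U_i)$. The
group $\Lambda^0_{U_i}$ acts cocompactly on $B_i$. Apply the connected
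intersection theorem to the maps
$\Lambda^0_{U_i}\backslash B_i\to\Lambda^0\backslash\bar C$, based at
$\bar v$, and let $\Lambda$ correspond to the resulting cover. Since the based
elevations are embedded,
\begin{equation}\label{eq:embedded}
 \lambda B_i\cap B_i\neq\emptyset\quad\Longrightarrow\quad
 \lambda\in\Lambda_{U_i}.
\end{equation}
This gives (c).

For (d), let $x\in B_i\cap\lambda B_j$. In $\Lambda\backslash\bar C$, join the
basepoint to the image of $x$ by a path inside the intersection of the two
elevations. The lift of this path that starts at $\bar v$ ends at a point
$y\in B_i\cap B_j$, and $x=\lambda_1y$ for some $\lambda_1\in\Lambda$. By
\eqref{eq:embedded}, we have $\lambda_1\in\Lambda_{U_i}$ and
$\lambda_1^{-1}\lambda\in\Lambda_{U_j}$.
\end{proof}

In particular, if $U_i$ meets $\lambda U_j$, then the pair $(U_i,\lambda U_j)$
is a $\Lambda$-translate of $(U_i,U_j)$.

\subsection{Construction of the markings}

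\begin{proposition}\label{prop:marking}
Let $\bar v$ be a cone vertex of $\bar X$, and let $\bar W,\bar W'$ be walls
of $\bar X$ that meet. There are a finite-index subgroup $G'\leq G$ containing
$K$ and a $Q$-marking $(\cP,r,\Phi)$ for the action of $G'$ on $C$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cP$ contains every wall over $\bar W$ or $\bar W'$;
\item $r$ is injective on $N_v$ for every vertex $v$ over $\bar v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a vertex $v$ over $\bar v$. The group $N_v$ is conjugate to a subgroup of
some $H_i$, and we use this to regard it as a subgroup of $Q$.

\smallskip\noindent
\emph{Step 1: the defects at the vertex.}
The set $\Dir_{\bar v}(\bar W)\cup\Dir_{\bar v}(\bar W')$ has diameter at most
$2\Theta$. Let $\Omega$ be the ball of radius $2\Theta+1$ about one of its
elements in the link of $\bar v$, including all corners between its vertices.
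By \eqref{eq:deep}, $\Omega$ lifts isomorphically to the link of $v$. Choose a
lift $s(\bar e)$ of each edge $\bar e$ at $\bar v$, using this lift on
$\Omega$. Each edge $e$ at $v$ can be written uniquely as
\[
 e=\varphi(e)\,s(\bar e),\qquad\varphi(e)\in N_v.
\]

Let $D$ be a polygon at $\bar v$. Take a lift of $D$ at $v$, and suppose that
its oriented boundary arrives at $v$ along $e$ and leaves along $e'$. Put
\[
 c_D=\varphi(e)^{-1}\varphi(e')\in N_v.
\]
Since $\varphi(ne)=n\varphi(e)$ for $n\in N_v$, this element does not depend
on the lift. Call $D$ \emph{singular} if $c_D\neq1$. There are finitely many
singular polygons. Let $\mathcal U$ be the set of their transverse walls.

No wall of $\mathcal U$ meets $\bar W$ or $\bar W'$. Indeed, by convexity and
Lemma~\ref{lem:transverse}(a), the set $\Dir_{\bar v}(U_j(D))$ consists of the
two edges of $D$ at $\bar v$. If $U_j(D)$ meets $\bar W$ or $\bar W'$, then
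one of these edges lies in $\Dir_{\bar v}(\bar W)\cup\Dir_{\bar v}(\bar W')$.
The corner of $D$ then lies in $\Omega$, and so $c_D=1$.

\smallskip\noindent
\emph{Step 2: the commutators.}
The word $x_1\cdots x_{2g}x_1^{-1}\cdots x_{2g}^{-1}$ is the boundary word of
a surface of genus $g$, so its values in a group are exactly the products of
$g$ commutators. For each singular polygon $D$, we may therefore choose
elements $x_j(D)\in Q$ such that
\begin{equation}\label{eq:absorb}
 x_1(D)\cdots x_{2g}(D)\,x_1(D)^{-1}\cdots x_{2g}(D)^{-1}\,c_D=1.
\end{equation}
Co-orient $U_j(D)$ in the direction in which the boundary of $D$ first crosses
it, and give this wall the \emph{weight} $x_j(D)$.

Apply Lemma~\ref{lem:separation} to $\bar v$ and the walls
$\mathcal U\cup\{\bar W,\bar W'\}$. By parts (a) and (d) of that lemma, the
co-orientations and weights extend $\Lambda$-invariantly to
$\Lambda\mathcal U$. Lemmas~\ref{lem:transverse} and~\ref{lem:separation} give
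the following.
\begin{enumerate}[label=(\arabic*)]
\item The walls of $\Lambda\mathcal U$ that pass through a polygon $D$ at
$\bar v$ are its transverse walls if $D$ is singular, and there are none
otherwise. No edge at $\bar v$ belongs to a wall of $\Lambda\mathcal U$.
\item At most one wall of $\Lambda\mathcal U$ passes through a polygon that is
disjoint from $\Lambda\bar v$.
\item No wall of $\Lambda\mathcal U$ meets a wall of
$\Lambda\bar W\cup\Lambda\bar W'$.
\end{enumerate}
For (1), if $\bar v\in N(\lambda U)$ with $U\in\mathcal U$, then
$\lambda U=U$ by Lemma~\ref{lem:separation}(c), and we apply
Lemma~\ref{lem:transverse}(a). For (2), two distinct walls of
$\Lambda\mathcal U$ through one polygon are a translate of a crossing pair in
$\mathcal U$. By Lemma~\ref{lem:transverse}(b) and (c), that polygon is a
translate of a singular polygon. Statement (3) follows from Step~1 and
Lemma~\ref{lem:separation}(d).

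\smallskip\noindent
\emph{Step 3: the homomorphism.}
Let $G'$ be the preimage of $\Lambda$ in $G$. Since $\Lambda$ is torsion-free,
the stabilizer of $v$ in $G'$ is $N_v$. We assign an element of $Q$ to each
oriented edge of $X$, giving inverse elements to opposite orientations.
\begin{itemize}
\item An edge whose image crosses a wall of $\Lambda\mathcal U$ positively
receives the weight of that wall.
\item For each vertex $u\in G'v$, choose $\gamma_u\in G'$ with $\gamma_uv=u$.
For each edge $e$ at $v$, the edge $\gamma_ue$, oriented away from $u$,
receives $\varphi(e)$.
\item All remaining edges receive $1$.
\end{itemize}
These rules do not conflict, by (1) and Lemma~\ref{lem:separation}(b). A path
that passes through $u$ along $\gamma_ue$ and then $\gamma_ue'$ picks up the
element $\varphi(e)^{-1}\varphi(e')$, which does not depend on the choice of
$\gamma_u$. Hence the product along a path with endpoints outside $G'v$ is
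$G'$-invariant.

The product around every polygon is trivial. A polygon meeting $G'v$ contains
exactly one vertex of this orbit. By (1), its product is conjugate to the left
side of \eqref{eq:absorb} in the singular case, and to $c_D=1$ otherwise. By
(2), the boundary of any other polygon crosses at most one weighted wall, once
in each direction.

Since $X$ is simply connected, there is a map $\Psi\colon X^{(0)}\to Q$ such
that $\Psi(x)^{-1}\Psi(y)$ is the product along any path from $x$ to $y$. By
invariance, there is a homomorphism $r\colon G'\to Q$ with
\[
 \Psi(\gamma x)=r(\gamma)\Psi(x)\qquad(\gamma\in G',\ x\notin G'v).
\]
Take $\gamma_v=1$. If $x$ is joined to $v$ by an edge $e$ and $n\in N_v$, then
$\Psi(x)=\Psi(v)\varphi(e)$ and $\Psi(nx)=\Psi(v)n\varphi(e)$. Therefore
\[
 r(n)=\Psi(v)\,n\,\Psi(v)^{-1}.
\]
All vertices over $\bar v$ are $K$-translates of $v$, so this proves (ii).

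\smallskip\noindent
\emph{Step 4: the marking.}
Let $\cP$ consist of all walls of $X$ over $\Lambda\bar W\cup\Lambda\bar W'$.
By (3), no weighted wall passes through a polygon in the carrier of a wall
$V\in\cP$. Such a polygon contains at most one vertex of $G'v$, so $\Psi$ is
constant on its other vertices. Consecutive polygons along $V$ share an edge,
and hence a vertex outside $G'v$. Thus $\Psi$ is constant on the vertices of
$N(V)$ outside $G'v$; this is also clear if $V$ passes through no polygon.

Define $\Phi(V)$ to be this constant value. The map $\Phi$ is equivariant. Two
crossing walls of $\cP$ pass through a common polygon, so they have the same
value. Hence $(\cP,r,\Phi)$ is a marking that satisfies (i) and (ii).
\end{proof}

\subsection{Combination and linearity}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
There are finitely many $\bar G$-orbits of walls in $\bar X$, and finitely many
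orbits of osculating pairs, because $\bar C$ is locally finite and cocompact.
Apply Lemma~\ref{lem:separation} to representatives of these walls and pairs,
and let $\Lambda_0$ be the normal core of the resulting subgroup. Then no wall
of $\bar X$ crosses one of its $\Lambda_0$-translates. Also, if $\bar W$ and
$\bar W'$ osculate, then no $\Lambda_0$-translate of $\bar W'$ meets $\bar W$.

Consider the triples $(\bar v,\bar W,\bar W')$ in which $\bar v$ is a cone
vertex, and $\bar W,\bar W'$ meet and are dual to edges of $\bar C$ at
$\bar v$. They too fall into finitely many $\bar G$-orbits. Apply
Proposition~\ref{prop:marking} to one triple in each orbit. Choose a normal
subgroup $\Gamma$ of finite index in $G$ that contains $K$, maps into
$\Lambda_0$, and is contained in all the resulting groups $G'$.

Restrict the markings to $\Gamma$, and translate them by a set of coset
representatives for $\Gamma$ in $G$. This gives a finite family of
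$Q$-markings for $\Gamma$. The conclusions of Proposition~\ref{prop:marking}
are invariant under $\Gamma$, so for every triple they hold for some member of
this family.

We check the hypotheses of Theorem~\ref{thm:combination} for the action of
$\Gamma$ on $C$. Hypothesis (i) holds because crossing walls have crossing
images in $\bar X$. For (ii), take any vertex of $X$ that is not a cone
vertex.

For (iii), let $W$ and $W'$ osculate, and suppose that some $\Gamma$-translate
of $W'$ meets $W$. By the choice of $\Lambda_0$, the walls $\bar W$ and
$\bar W'$ do not osculate. Proposition~\ref{prop:rotation} therefore gives a
cone vertex $v$ and a nontrivial $n\in N_v$ such that $nW'$ meets $W$, and
$(\bar v,\bar W,\bar W')$ is one of our triples. For the corresponding
marking,
\[
 \Phi(W)=\Phi(nW')=r(n)\Phi(W')\neq\Phi(W').
\]

Thus $\Gamma$ embeds in a finite graph product of copies of $Q$ and $\Z/2$. If
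$Q$ is linear over $\Z$, then so is $\Gamma$, and inducing the representation
shows that $G$ is linear over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The factors embed in $G$, so the conditions on them are necessary. Conversely,
finitely generated linear groups are residually finite \cite{Mal}, so it
remains to choose $Q$.

For (i), embed all the factors in $\SL_n(L)$, for a single algebraically
closed field $L$ of characteristic $p$. Every element of $\SL_n(L)$ is a
commutator in $\GL_n(L)$ \cite{Sho}. Apply Theorem~\ref{thm:structure} with
$g=1$ and $Q=\GL_n(L)$. By \cite{BN}, a finite graph product of groups linear
over $L$ is linear over an extension field of $L$. Hence a finite-index
subgroup of $G$ is linear in characteristic $p$, and so is $G$.

For (ii), embed all the factors in $\SL_n(\Z)$ with $n\geq3$. By Carter and
Keller \cite{CK}, there is an $m$ such that every element of $\SL_n(\Z)$ is a
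product of $m$ elementary matrices. Each elementary matrix is a commutator.
Put
\[
 Q=\SL_n(\Z)^m\rtimes\langle\sigma\rangle,
\]
where $\sigma$ has order $m$ and permutes the coordinates cyclically. This
group is linear over $\Z$. We identify $\SL_n(\Z)$ with the first coordinate.

Write $c\in\SL_n(\Z)$ as $c=c_m\cdots c_1$, where each $c_j$ is a commutator.
Then
\[
 (c,1,\dots,1)=z\cdot(c_1,\dots,c_m),\qquad
 z=(z_1,\dots,z_m)=(cc_1^{-1},c_2^{-1},\dots,c_m^{-1}).
\]
The element $(c_1,\dots,c_m)$ is a commutator in $Q$. Put $y_j=z_1\cdots z_j$.
Since $y_m=1$, we have $z_j=y_{j-1}^{-1}y_j$ with indices read cyclically. So
$z=\sigma y^{-1}\sigma^{-1}y$ is a commutator as well. Now apply
Theorem~\ref{thm:structure} with $g=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sq}]
Let $c_1,\dots,c_m$ be nontrivial elements generating $C$. Choose a nontrivial
$a\in A$ and distinct nontrivial elements $b,b'\in B$. As in
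\cite[Chapter~V, \S11]{LS}, consider the relators
\[
 c_j^{-1}\prod_{i=jN+1}^{(j+1)N}(ab)^i\,ab'\qquad(1\leq j\leq m)
\]
in $A*B*C$. They have length at least $N^2$. The exponents $i$ are all
distinct, so the pieces have length $O(mN)$. For large $N$, the relators
therefore satisfy $C'(1/20)$. The quotient contains $A$, $B$ and $C$, it is
generated by $A$ and $B$, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\end{document}
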